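\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{refTheorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fh}{\mathfrak h}
\newcommand{\calT}{\mathcal T}
\newcommand{\hT}{\widehat T}
\newcommand{\inv}{^{-1}}
\newcommand{\ssminus}{\smallsetminus}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Global uniqueness for tall complexity one spaces]
{A short proof of global uniqueness for tall complexity one spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
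Karshon and Tolman proved that a tall complexity one space is determined
by its Duistermaat--Heckman measure, its genus, and its painting.
We give a short proof, by extending the torus action near the exceptional
orbits to a compatible system of local toric actions.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

Let $T$ be a compact torus with Lie algebra $\ft$.
A \textbf{Hamiltonian $\mathbf T$-manifold} is a symplectic manifold
$(M,\omega)$ with a $T$-action, effective on every component,
and an invariant map $\Phi \colon M \to \ft^*$ that satisfies
\[
 \iota(\zeta_M)\omega = -d\langle \Phi,\zeta\rangle
 \qquad \text{for all } \zeta \in \ft .
\]
Suppose that $M$ is connected, that $\dim M = 2\dim T+2$, and that $\Phi$ is
proper as a map to a convex open set $\calT \subseteq \ft^*$.
Then $(M,\omega,\Phi,\calT)$ is a \textbf{complexity one space} over $\calT$.
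It is \textbf{tall} if none of its reduced spaces $\Phi\inv(\alpha)/T$
consists of one point. Examples include the product of a closed symplectic
surface with a symplectic toric manifold, and small equivariant blow-ups
of such a product at fixed points.

Delzant \cite{De} classified compact symplectic toric manifolds,
Moser \cite{Mo} compact symplectic surfaces, and Karshon \cite{K} Hamiltonian
circle actions on compact four-manifolds. Karshon and Tolman classified tall
complexity one spaces of every dimension in three papers, which treat local
uniqueness \cite{KT1}, global uniqueness \cite{KT2}, and existence \cite{KT3}.
Their invariants are studied further in \cite{CSS,Li}.
This paper gives a new proof of the global uniqueness theorem.
The only earlier proof that we know of is the original one.

By \cite{KT1}, the problem is to construct a suitable diffeomorphism between
the quotients of two given spaces. Topologically, $M/T$ is a surface bundle
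over the moment image. Smoothly, it is singular along the set of exceptional
orbits, which is called the skeleton. In \cite{KT2} the singularities are
removed over small pieces of the moment image, by choices that disagree on
overlaps. Reconciling these choices takes up Sections 4--17 of that paper.
It requires \v Cech cohomology for sheaves of groupoids, a chain of five such
sheaves, and four rigidification arguments.

We make the choices agree from the start. There are three steps.
\begin{enumerate}
\item
Near an exceptional orbit the action extends to a toric action.
Along each stratum of the skeleton, an invariant metric singles out one
extension, and if the metric is preserved by an extension chosen earlier then
it singles out that one. So compatible extensions exist along the whole
skeleton (Section~\ref{sec:area}).
\item
The extra circle identifies a neighborhood of the skeleton in $M/T$ with an
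open subset of a Hermitian line bundle. We choose the norm so that unitary maps
lift locally to the manifolds (Section~\ref{sec:tubes}).
\item
This makes $M/T$ into a smooth surface bundle. Two applications of isotopy
extension turn an equivalence of paintings into a bundle isomorphism that is
unitary near the skeleton (Sections~\ref{sec:bundles} and~\ref{sec:matching}).
\end{enumerate}

No result of \cite{KT2} is used. Apart from classical theorems, we quote only
the reduction to the quotient from \cite{KT1}, which is also the starting point
of \cite{KT2}. Several ideas do come from those papers. The description of
local models by monomials is from \cite{KT1}. The enlarged torus of a model,
induction on the dimension of the stabilizer, and the plan of giving $M/T$ a new
smooth structure all appear in \cite{KT2}, and our third step is a condensed
form of arguments in its Sections 15, 18, and 19. The simplification lies
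in the first two steps. The first is similar in spirit to the regularization of
symplectic normal crossings divisors by Farajzadeh Tehrani, McLean, and Zinger
\cite{FMZ}, although here no divisor is given and the symplectic form stays
fixed. For \emph{global} toric extensions, which need not exist, see \cite{K},
\cite{Li}, and the work of Liu, Palmer, and Tolman described in \cite{Li}.

\section{Statement and proof of the uniqueness theorem}
\label{sec:statement}

Let $(M,\omega,\Phi,\calT)$ be a tall complexity one space, and write
\[ Q = M/T \qquad\text{and}\qquad \Delta = \Phi(M). \]
We identify invariant sets and functions on $M$ with sets and functions
on~$Q$. A map between two spaces over $\Delta$ is \textbf{fibered}
if it commutes with their maps to $\Delta$.

An \textbf{isomorphism} of Hamiltonian $T$-manifolds is an equivariant
symplectomorphism that intertwines the moment maps.
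The \textbf{Duistermaat--Heckman measure} is the image under $\Phi$ of the
measure $\omega^n/n!$, where $2n=\dim M$.

The \textbf{isotropy representation} of an orbit consists of its stabilizer
and the isomorphism class of the symplectic representation of this group on the
tangent space to $M$ at a point of the orbit. An orbit is \textbf{exceptional}
if its stabilizer is strictly larger than those of all other nearby orbits in
its moment fiber. The \textbf{skeleton} is the set $S \subset Q$ of exceptional
orbits. An \textbf{isomorphism} of skeletons is a homeomorphism that preserves
moment values and isotropy representations.

As we shall see, the nonempty reduced spaces are closed surfaces, oriented by
their reduced symplectic forms. A \textbf{trivialization} is a map $f$ from $Q$
to a closed oriented surface $\Sigma$ such that
$(\Phi,f) \colon Q \to \Delta\times\Sigma$ is a homeomorphism that preserves
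the orientation of every fiber.

\begin{Proposition} \label{trivialize}
Every tall complexity one space has a trivialization.
For any two trivializations $f_1 \colon Q \to \Sigma_1$ and
$f_2 \colon Q \to \Sigma_2$, there is an orientation preserving homeomorphism
$\xi \colon \Sigma_1 \to \Sigma_2$ such that $\xi\circ f_1$ and $f_2$ are
homotopic through trivializations.
\end{Proposition}

The \textbf{genus} of $M$ is that of $\Sigma$. A \textbf{painting} is a
continuous map $f \colon S \to \Sigma$ for which $(\Phi,f)$ is injective.
Paintings $f \colon S \to \Sigma$ and $f' \colon S' \to \Sigma'$ are
\textbf{equivalent} if $\xi\circ f$ is homotopic through paintings to
$f'\circ i$, for some isomorphism of skeletons $i \colon S \to S'$ and some
orientation preserving homeomorphism $\xi \colon \Sigma \to \Sigma'$.
The painting of $M$ is the restriction of a trivialization to $S$.
By Proposition~\ref{trivialize}, it is well defined up to equivalence.

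\begin{Theorem}[Karshon and Tolman {\cite[Theorem 1]{KT2}}] \label{main}
Two tall complexity one spaces over the same set $\calT$ are isomorphic exactly
when their Duistermaat--Heckman measures agree, their genera agree, and their
paintings are equivalent.
\end{Theorem}

\begin{Remark}
The orientation conditions above were left out of \cite{KT2}. Its authors
supplied them in \cite[Remark 1.9]{KT3}, where they point out that the theorem
requires them. Neither $M$ nor $S$ is assumed to be compact.
\end{Remark}

Both statements follow quickly from the results of the later sections,
which do not depend on them.

\begin{proof}[Proof of Proposition \ref{trivialize}]
For existence, apply Proposition~\ref{tubes} with $M'=M$, and then
Lemma~\ref{ehresmann}. Two trivializations are related by
$f_2(q) = \xi_{\Phi(q)}(f_1(q))$, where $(\xi_\beta)_{\beta\in\Delta}$ is a
continuous family of orientation preserving homeomorphisms. Contracting the
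convex set $\Delta$ to a point deforms this family to a constant one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
An isomorphism preserves the three invariants. Conversely, suppose that the
invariants of $M$ and $M'$ agree. The moment image is the support in $\calT$ of
the Duistermaat--Heckman measure, so $\Delta=\Delta'$. Identify $S$ with $S'$
by the isomorphism $i$ in the equivalence of paintings.

Choose tubes $(L,w)$ and $(L',w')$ as in Proposition~\ref{tubes}. They make $Q$
and $Q'$ into smooth surface bundles $N$ and $N'$, without changing the smooth
structures off $S$. By Lemma~\ref{ehresmann}, these bundles have smooth
trivializations $f$ and~$f'$. By our assumption and
Proposition~\ref{trivialize}, $\xi\circ f|_S$ and $f'|_S$ are homotopic through
paintings for some orientation preserving homeomorphism $\xi$.

Proposition~\ref{matching} now gives a fibered diffeomorphism
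$G \colon N \to N'$ that preserves the orientations of the fibers and equals
$(w')\inv\circ A\circ w$ near $S$, with $A$ unitary.
By Proposition~\ref{tubes}, $G$ lifts to a $\Phi$-$T$-diffeomorphism near
every exceptional orbit. Hence $G \colon Q \to Q'$ is a $\Phi$-diffeomorphism
(Definition~\ref{Phi diffeo}). By Proposition~\ref{trivialize}, each quotient
deformation retracts to any one of its nonempty reduced spaces.
So Theorem~\ref{reduction} applies, and $M$ is isomorphic to $M'$.
\end{proof}

\section*{Part I: Quotients and models}

\section{Background}
\label{sec:background}

In this section we state the results that we quote. The first four are
classical.

\begin{description}
\item[Convexity {\cite{LMTW}}]
For a complexity one space, $\Delta$ is convex, the fibers of $\Phi$ are
connected, and $\Phi \colon M \to \Delta$ is open.
(See also \cite[Theorem 2.3]{KT1}.)
\item[Local normal form {\cite{GS,Ma}}]
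For Hamiltonian actions of any torus, two orbits with the same isotropy
representation have neighborhoods that are equivariantly symplectomorphic,
by a map that takes one orbit to the other.
\item[Schwarz's theorem {\cite{Sch}}]
On a representation of a compact Lie group, every smooth invariant function is
a smooth function of any finite set of generators for the invariant polynomials.
\item[Smoothing {\cite{E}, \cite[Theorem B]{Ha}}]
A homeomorphism from one closed smooth surface to another can be isotoped
to a diffeomorphism.
\end{description}

A function on an open subset of $Q$ is \textbf{smooth} if it is smooth as a
function on~$M$. A map is smooth if smooth functions pull back to smooth
functions.

\begin{Definition}[{\cite[Definitions 3.1 and 4.1]{KT1}}] \label{Phi diffeo}
A \textbf{$\mathbf\Phi$-$\mathbf T$-diffeomorphism} is an equivariant
diffeomorphism between invariant open sets that preserves the orientation and
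the moment map. A \textbf{$\mathbf\Phi$-diffeomorphism} is a diffeomorphism
$G \colon Q \to Q'$ that preserves the moment map and the orientations of the
reduced spaces, such that near each exceptional orbit $G$ and $G\inv$ are
induced by $\Phi$-$T$-diffeomorphisms.
\end{Definition}

\begin{refTheorem}[{\cite[Propositions 3.3 and 4.2]{KT1}}] \label{reduction}
Consider two complexity one spaces over $\calT$ with equal Duistermaat--Heckman
measures. Suppose that each of them has a regular value $y$ for which
restriction from $H^2(M/T;\Z)$ to $H^2(\Phi\inv(y)/T;\Z)$ is injective.
If their quotients are $\Phi$-diffeomorphic, then the spaces are isomorphic.
\end{refTheorem}

The proof of this theorem compares two Chern classes and then applies Moser's
method. It takes the $\Phi$-diffeomorphism as given, and paintings play no part
in it.

\section{Local models}
\label{sec:models}

In this section we describe $Q$ near one orbit. This material is essentially in
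\cite[Sections 4--7]{KT1}; see also \cite[Lemma 2.4]{Li}.
We include the short proofs.

Fix an inner product on $\ft$. Let $H \subseteq T$ be a closed subgroup of
dimension $h$, embedded in $K=(S^1)^{h+1}$ by characters $\chi_0,\dots,\chi_h$
with differentials $\eta_j \in \fh^* \subseteq \ft^*$. Let $\alpha\in\ft^*$.
The corresponding \textbf{model} is the symplectic quotient of
$T^*T\times\C^{h+1}$ by $H$, namely
\[
 Y = T\times_H \C^{h+1}\times\fh^0, \qquad
 \Phi([t,z,\nu]) = \alpha+\sum_j x_j\eta_j+\nu ,
\]
where $x_j=|z_j|^2/2$ and $\fh^0$ is the annihilator of $\fh$.
A \textbf{chart} is an isomorphism from an invariant open subset of $M$ to an
invariant open subset of a model. It is \textbf{centered} at $q\in Q$ if it
takes $q$ to the central orbit $\{[t,0,0]\}$. By the local normal form, there
is a chart centered at each orbit $q$. Up to the order of the $z_j$, its model
is determined by $\Phi(q)$ and the isotropy representation of~$q$.

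Since $K/H$ is a circle, $H$ is the kernel in $K$ of a nontrivial character
\[ P(z) = \prod_j z_j^{m_j} . \]
Up to scale, $\sum m_j\eta_j=0$ is the only linear relation among the $\eta_j$.
If the $m_j$ took both signs, the central orbit would be isolated in its moment
fiber. This cannot happen in a tall space, whose fibers are connected.
So from now on all models have $m_j\geq0$ for every $j$. In particular,
\emph{the characters $\chi_j$ are distinct}, because $z_i/z_j$ is not a power
of $P$ for $i \neq j$.

The group $K$ acts on $Y$ with moment map $x=(x_0,\dots,x_h)$.
Together, $T$ and $K$ give a toric action of the torus
\[ \hT = T\times_H K . \]
The monomial $P$ is a smooth function on $Y$. It transforms by the character
$[t,k]\mapsto P(k)$ of $\hT$, whose kernel is $T$. Define
\[ s_Y = \min \{\, x_j/m_j \mid m_j>0 \,\} . \]
For a point $[t,z,\nu]$, write $I=\{ j \mid z_j=0\}$. The stabilizer of this
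point in $\hT$ is $(S^1)^I \subseteq K$, and its stabilizer in $T$ is
$H\cap(S^1)^I$.

\begin{Lemma} \label{model}
Let $Y$ be a model.
\begin{enumerate}
\item
The map $(\Phi,s_Y) \colon Y/\hT \to \Phi(Y)\times\R_{\geq0}$ is a
homeomorphism. For fixed $\Phi$, the function $|P|$ vanishes at $s_Y=0$ and has
positive derivative in $s_Y$ for $s_Y>0$.
\item
The map $(\Phi,P) \colon Y/T \to \Phi(Y)\times\C$ is a homeomorphism that
preserves the orientations of the fibers.
\item
An orbit is exceptional exactly if $\sum_{j\in I}m_j\geq2$.
In this case $P=0$ on it, and its stabilizer in $T$ has dimension $|I|-1$.
\item
The set $\Phi(Y)$ is a manifold with corners, and $(\Phi,P)$ is a
diffeomorphism away from the exceptional orbits.
\end{enumerate}
\end{Lemma}

\begin{proof}
The functions $(x,\nu)$ identify $Y/\hT$ with $\R_{\geq0}^{h+1}\times\fh^0$.
On this set $\Phi$ is affine, its fibers are rays
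$\{(x^0+sm,\nu) \mid s\geq0\}$, and $s_Y$ is the parameter~$s$. Along a ray,
$|P|^2=\prod(2x_j)^{m_j}$ grows from $0$ to $\infty$, with positive derivative
for $s>0$. A $\hT$-orbit on which $P\neq0$ is a circle of $T$-orbits,
parametrized by $\arg P$. A $\hT$-orbit on which $P=0$ is a single $T$-orbit,
because then the character $P$ maps $(S^1)^I$ onto $S^1$. So the maps in (1)
and (2) are continuous bijections. They are proper, hence homeomorphisms.
Where $P\neq0$, the reduced symplectic form is $ds_Y\wedge d\arg P$.
This proves (1) and (2).

In the moment fiber through a given point, all orbits with $s_Y>0$ have the
stabilizer $(S^1)^{I_0}$, where $I_0=\{j\in I \mid m_j=0\}$. So the given orbit
is exceptional exactly if $P$ has a nontrivial kernel on
$(S^1)^{I\ssminus I_0}$. This gives (3).

The $x_j$ with $m_j=0$ are independent affine functions of $\Phi$, and $\Phi(Y)$
is the set where they are nonnegative. The $H$-invariant polynomials on
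$\C^{h+1}$ are generated by $x$, $P$, and $\overline P$. By Schwarz's theorem,
the smooth functions on $Y/T$ are thus the smooth functions of $(x,\nu,P)$.
If $\sum_{j\in I}m_j\leq1$, the derivative of $\prod(2x_j)^{m_j}$ in the
direction $m$ is positive. Near such a point, $(x,\nu)$ is a smooth function of
$(\Phi,|P|^2)$, by the inverse function theorem. This proves (4).
\end{proof}

It follows that $S$ is closed in $Q$ and that $\Phi|_S$ is proper and locally
injective. Also, since $\Phi \colon M \to \Delta$ is open, $(\Phi,P)$ identifies
the part of $Q$ that lies in a chart with an open subset of $\Delta\times\C$.

\section*{Part II: A neighborhood of the skeleton}

\section{Area functions}
\label{sec:area}

In this section we find charts along the skeleton whose toric actions agree.
One function is enough to record this agreement.

\begin{Definition}
An \textbf{area function} on an open set $U\subseteq Q$ is a function
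$s \colon U \to \R$ such that $U$ is a union of charts on each of which $s=s_Y$.
Any chart in $U$ on which $s=s_Y$ is said to be \textbf{adapted} to $s$.
\end{Definition}

In a reduced space of a model, $2\pi s_Y$ is the area enclosed by a circle on
which $|P|$ is constant; hence the name.

\begin{Lemma} \label{transition}
Let $s$ be an area function, and let $s(q)=0$.
\begin{enumerate}
\item
There is an adapted chart centered at $q$.
\item
All adapted charts that contain $q$ induce the same $\hT$-action near $q$, once
their tori are suitably identified. We call it the \textbf{local toric action}.
\item
The monomials of two such charts satisfy $P_a=u_{ab}P_b$ near $q$, where
$u_{ab}$ is smooth, $\hT$-invariant, and nowhere zero.
\end{enumerate}
\end{Lemma}

\begin{proof}
Take an adapted chart that contains $q$, and let $I$ index the coordinates that
vanish at $q$. Put $K'=(S^1)^I$ and $H'=H\cap K'$. Since $P$ maps $K'$ onto
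$S^1$, we have $K=HK'$, and so $T\times_{H'}K'=\hT$. Hence the model
$Y'=T\times_{H'}\C^I\times(\fh')^0$, whose exponents are the $m_j$ for $j\in I$,
has the same torus $\hT$, and its monomial transforms by the same character.
As $\hT$-orbits, $q$ and the central orbit of $Y'$ both have the stabilizer
$K'$, acting by the sum of $\C^I$ and a trivial representation. The local
normal form for $\hT$ identifies neighborhoods of these orbits. This
identification preserves the $x_j$ for $j\in I$, since they form the moment map
for $K'$ that vanishes at $q$. Near $q$, only these $x_j$ contribute to the
minimum $s_Y$. This proves (1).

The new chart has the same toric action as the old one. So for (2) we may
assume that both charts are centered at $q$, and hence have the same model.
The transition map preserves $\omega$, $\Phi$, and $s_Y$. By
Lemma~\ref{model}(1) it preserves $x$, so it commutes with $K$ as well as
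with $T$. This proves (2), and shows that $P_a$ and $P_b$ transform by the same
character.

By Schwarz's theorem, near $q$ we can write $P_a=g(x,\nu,P_b)$ in the second
chart, with $g$ smooth. After averaging,
$g(x,\nu,\lambda p)=\lambda g(x,\nu,p)$ for all $\lambda\in S^1$. For real $p$
the function $g$ is odd in $p$, so it has the form $p\,g_1(x,\nu,p^2)$ with
$g_1$ smooth, by Schwarz's theorem for $\{\pm1\}$. Hence $P_a=u_{ab}P_b$ with
$u_{ab}=g_1(x,\nu,|P_b|^2)$. Likewise $P_b=u_{ba}P_a$, and $u_{ab}u_{ba}=1$
because $P_b\neq0$ on a dense set.
\end{proof}

We will use the following standard fact to glue germs.

\begin{Lemma} \label{germs}
Let $C$ be a closed subset of a metrizable space. Let $\varphi_a$ be continuous
maps, defined on open sets $U_a$ that cover $C$, such that
$\varphi_a=\varphi_b$ near each point of $C\cap U_a\cap U_b$. Then there is a
continuous map on a neighborhood of $C$ that agrees with $\varphi_a$ near each
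point of $C\cap U_a$.

Consequently, if a map to a metrizable space is a local homeomorphism near $C$
and embeds $C$ as a closed subset, then it is an open embedding near $C$.
\end{Lemma}

\begin{proof}
Work in $\bigcup U_a$. After refining, the cover is locally finite. Choose an
open cover $\{V_a\}$ with $\overline V_a\subseteq U_a$. Consider the points $q$
at which all the $\varphi_a$ with $q\in\overline V_a$ have the same germ. They
form an open set that contains $C$, and these germs define a map on it. For the
second claim, apply the first to the local inverses.
\end{proof}

\begin{Proposition} \label{area}
Every tall complexity one space has an area function on a neighborhood of its
skeleton.
\end{Proposition}

\begin{proof}
Let $S_h$ be the set of exceptional orbits whose stabilizers have dimension at
least $h$. It is closed, it is empty for $h>\dim T$, and $S_0=S$. So it is
enough to construct an area function near $S_h$ from an area function $s$
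near~$S_{h+1}$.

\medskip\noindent\emph{Step 1: A metric.}
Consider the smooth functions on $Q$ that depend only on $\Phi$ near each
exceptional orbit. They include bump functions with arbitrarily small support
around any orbit. Off $S$ this is clear. At a point of $S$, use
$b_1(\Phi)b_2(P)$ in a chart, with $b_2=1$ near $0$. So every open cover of $Q$
has a subordinate partition of unity made of such functions.

Cover $S_{h+1}$ by adapted charts, and give each of them a $\hT$-invariant
Riemannian metric from its model. Give the complement of $S_{h+1}$ in $M$ any
$T$-invariant metric. Patch these metrics by a partition of unity as above.
The result is $T$-invariant. By Lemma~\ref{transition}(2), there is an open set
$W\supseteq S_{h+1}$, contained in the domain of $s$, such that the local toric
action is isometric near each point of $W\cap S$. Polar decomposition turns
this metric into one of the form $\omega(\cdot,J\cdot)$, with $J$ an almost
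complex structure, and preserves both invariance properties.

\medskip\noindent\emph{Step 2: A toric action along the next stratum.}
Let $X\subset M$ be the union of the orbits in $S_h\ssminus S_{h+1}$.
In a chart centered at one of them, $X=\{z=0\}$ by Lemma~\ref{model}(3).
No $\chi_j$ is trivial, since $\sum m_j\geq2$, so in this chart $X$ is also the
fixed set of $H$. Thus $X$ is a symplectic and almost complex submanifold, and
its normal bundle $E$ is Hermitian. The exponential map identifies an invariant
neighborhood of the zero section of $E$ with a neighborhood of $X$. We work in
this neighborhood, over one component of $X$ at a time, and shrink it as needed.

The group $H$ acts on the fibers of $E$ by the distinct characters $\chi_j$, so
$E$ splits canonically into $h+1$ line bundles. Rotating them gives an action
of $K$ that commutes with $T$ and extends the action of $H$.
Let $\overline\omega$ be the average of $\omega$ over $K$. It equals $\omega$
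at the points of $X$, since $K$ acts symplectically on $TM|_X=TX\oplus E$.
Let $\beta$ be the primitive of $\omega-\overline\omega$ given by the radial
homotopy operator of $E$. It is $T$-invariant and vanishes at the points of $X$.
Near $X$, define vector fields $V_t$ by
\[ \iota(V_t)\big((1-t)\overline\omega+t\omega\big) = -\beta . \]
By Moser's argument \cite{Mo,W}, their time one flow $\varphi$ satisfies
$\varphi^*\omega=\overline\omega$. It is $T$-equivariant and fixes $X$
pointwise.

Conjugating by $\varphi$, we get a $K$-action near $X$ that preserves $\omega$,
fixes $X$, commutes with $T$, and extends the action of $H$. Since the
neighborhood deformation retracts to $X$, this action has a unique moment map
$(x_0,\dots,x_h)$ that vanishes on $X$, and this map is $T$-invariant. Put
\[ \tilde s = \min \{\, x_j/m_j \mid m_j>0 \,\} . \]
For the resulting action of $\hT=T\times_HK$, each orbit in $X$ has the same
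isotropy representation as the central orbit of its model. By the local normal
form for $\hT$, the function $\tilde s$ is an area function near $X$.

\medskip\noindent\emph{Step 3: The two functions agree.}
Let $q$ be an orbit in $X\cap W$, and take a chart that is centered at $q$ and
adapted to $s$. Near $q$, the group $K$ of this chart acts by symplectic
isometries that fix $X$. Its $j$th weight space in $E$ is a complex line on
which $H$ acts by $\chi_j$. So its action on $E$ is the one from Step~2.
Isometries commute with the exponential map, so near $q$ the action over which
we averaged is the action of the chart. This action already preserves $\omega$.
Hence near $q$ we have $\overline\omega=\omega$, $\beta=0$,
$\varphi=\mathrm{id}$, and $\tilde s=s$.

By Lemma~\ref{germs}, $s|_W$ and $\tilde s$ (restricted to the complement of
$S_{h+1}$) combine to give an area function near $S_h$.
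\end{proof}

\section{Tubes}
\label{sec:tubes}

In this section we use an area function to construct a tubular neighborhood
of the skeleton in $Q$.

\begin{Definition}
A \textbf{thickening} of $S$ is a separable metrizable space $Z$ that contains
$S$ as a closed subset, together with a local homeomorphism $Z\to\Delta$ that
extends $\Phi|_S$. This map makes $Z$ a manifold with corners.

A \textbf{tube} for $M$ over $Z$ consists of a smooth Hermitian line bundle
$L\to Z$ and a fibered homeomorphism $w$ from a neighborhood of $S$ in $Q$ onto
a neighborhood of $S$ in $L$. Here $Z\subset L$ is the zero section. We require
that $w$ be the identity on $S$, be a diffeomorphism off $S$, and preserve the
orientations of the fibers.
\end{Definition}

To \emph{shrink} $Z$ means to replace it by an open neighborhood of $S$ in $Z$.

\begin{Proposition} \label{tubes}
Let $M$ and $M'$ be tall complexity one spaces with the same moment image, whose
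skeletons are identified by an isomorphism. Then they have tubes $(L,w)$ and
$(L',w')$ over a common thickening $Z$, with the following property. For every
smooth unitary isomorphism $A \colon L\to L'$ over a neighborhood of $S$ in $Z$,
the map $(w')\inv\circ A\circ w$ lifts to a $\Phi$-$T$-diffeomorphism near each
exceptional orbit.
\end{Proposition}

\begin{Remark}
The choice of norm matters. Let $S^1$ act on $\C^2$ with weights $1$ and $-1$,
so that $\Phi=x_0-x_1$ and $P=z_0z_1$. Rotations of $P$ lift to $\C^2$.
The map $(\Phi,P)\mapsto(\Phi,2P)$ does not, since $\sqrt{\Phi^2+|P|^2}=x_0+x_1$
is smooth and $\sqrt{\Phi^2+4|P|^2}$ is not.
\end{Remark}

\begin{proof}[Proof of Proposition \ref{tubes}]
Let $s$ and $s'$ be area functions near the skeletons.

\medskip\noindent\emph{Step 1: The base.}
The set $Z=s\inv(0)$ is given in adapted charts by $P=0$. By
Lemma~\ref{model} it is a thickening of $S$, and so is $Z'=(s')\inv(0)$.
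At each $q\in S$ there is exactly one germ of a continuous fibered map
$Z\to Z'$ that fixes $q$, and it is a local homeomorphism.
By Lemma~\ref{germs}, after shrinking we may identify $Z$ with $Z'$.
In the same way, the identity of $S$ extends to fibered maps from neighborhoods
of $S$ in $Q$ and in $Q'$ to $Z$. We use these maps to pull back functions and
sections from $Z$, without changing notation. Locally, such a pullback depends
only on $\Phi$.

For each $a\in S$, choose adapted charts on $M$ and $M'$ that are centered at
$a$. They have the same model, because the moment values and isotropy
representations agree. Let $P_a$ and $P'_a$ be their monomials, and let $Z_a$ be
an open neighborhood of $a$ in $Z$ that lies in both charts. Shrink $Z$ to
$\bigcup Z_a$, and let $\{\rho_a\}$ be a smooth partition of unity on $Z$
subordinate to $\{Z_a\}$. Near a point $q\in S$, the sums below run over the
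finitely many $a$ with $q\in\supp\rho_a$. By Lemma~\ref{germs}, they are defined
on a neighborhood of $S$.

\medskip\noindent\emph{Step 2: The radius.}
Put
\[
 r=\Big(\sum\rho_a|P_a|^2\Big)^{1/2}
 \qquad\text{and}\qquad
 r'=\Big(\sum\rho_a|P'_a|^2\Big)^{1/2}.
\]
By Lemma~\ref{model}(1), $|P_a|$ is a function of $(\Phi,s)$ that depends only
on the model. So near each point of $S$ we have
\begin{equation} \label{same radius}
 r=R(\Phi,s) \qquad\text{and}\qquad r'=R(\Phi',s')
\end{equation}
for \emph{the same} function $R$. Moreover $R=0$ for $s=0$, and
$\partial R/\partial s>0$ for $s>0$.

\medskip\noindent\emph{Step 3: The angle.}
The functions $u_{ab}$ of Lemma~\ref{transition} restrict to a continuous
cocycle on $Z$. It defines a complex line bundle $L$ with continuous frames
$e_a$ over $Z_a$ that satisfy $e_b=u_{ab}e_a$. Like any continuous vector bundle
on a manifold, $L$ admits a smooth structure; choose one, and a smooth Hermitian
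metric. Choose smooth sections $\sigma_a$ over $Z_a$ with
$|\sigma_a-e_a|<|e_a|$. Define $L$-valued maps near $S$ in $Q$ by
\[
 v=\sum\rho_aP_a\sigma_a \qquad\text{and}\qquad w=r\,\frac{v}{|v|},
\]
with $w=0$ where $v=0$.

Fix $q\in S$. Near $q$,
\[
 v=P_q\sum\rho_au_{aq}\sigma_a \qquad\text{and}\qquad
 r=|P_q|\Big(\sum\rho_a|u_{aq}|^2\Big)^{1/2}.
\]
At $q$ we have $|u_{aq}\sigma_a-e_q|<|e_q|$ for each $a$ in these sums, so
$\sum\rho_au_{aq}\sigma_a\neq0$. Therefore, in a smooth unitary frame of $L$
near $q$,
\begin{equation} \label{w local}
 w=u\,P_q \qquad\text{and}\qquad |w|=r,
\end{equation}
where $u$ is smooth, $\hT$-invariant, and nowhere zero.

In the coordinates $(\Phi,P_q)$, the continuous map $w$ commutes with rotations,
and $|w|$ is a strictly increasing function of $|P_q|$ for fixed $\Phi$. So $w$
is a local homeomorphism near $q$ that preserves the orientations of the fibers.
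Off $S$ these coordinates are smooth, by Lemma~\ref{model}(4), and there $w$ is
a local diffeomorphism. Indeed, where $P_q\neq0$ the radial derivative of $|w|$
is positive, and where $P_q=0$ the derivative of $w$ along the fiber is
multiplication by $u$. By Lemma~\ref{germs}, $(L,w)$ is a tube once $w$ is
restricted to a smaller neighborhood of $S$. Construct $(L',w')$ in the same
way from the $P'_a$ and $r'$.

\medskip\noindent\emph{Step 4: Unitary maps lift.}
The map $G=(w')\inv\circ A\circ w$ is fibered and satisfies $r'\circ G=r$.
By \eqref{same radius}, $s'\circ G=s$ near $S$. Use the two charts centered at
$q\in S$ to regard $G$ as a map between open subsets of one quotient $Y/T$.
By Lemma~\ref{model}(1), it induces the identity on $Y/\hT$, and so it preserves
every $\hT$-invariant function. In unitary frames, $A$ is multiplication by a
smooth function $c$ of $\Phi$. By \eqref{w local} and its analogue for $w'$,
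\[ P\circ G=\lambda P, \qquad\text{where } \lambda=cu/u' . \]
The function $\lambda$ is smooth and $\hT$-invariant, and $|\lambda|=1$ because
$G$ preserves~$|P|$. Near $q$, write $\lambda=e^{\sqrt{-1}\,\theta}$ with
$\theta$ real, smooth, and $\hT$-invariant. Choose $j$ with $m_j>0$.
Multiplying $z_j$ by $e^{\sqrt{-1}\,\theta/m_j}$ gives a
$\Phi$-$T$-diffeomorphism, which lifts $G$ by Lemma~\ref{model}(2).
\end{proof}

\section*{Part III: From paintings to diffeomorphisms}

\section{Smooth surface bundles}
\label{sec:bundles}

In this section we make $Q$ into a smooth bundle, and we adapt two standard
facts about such bundles to our setting.

Let $(L,w)$ be a tube. We denote by $N$ the space $Q$ with the smooth structure
that is unchanged on $Q\ssminus S$ and for which $w$ is a diffeomorphism.

\begin{Lemma} \label{ehresmann}
There is a trivialization $f$ for which $(\Phi,f) \colon N\to\Delta\times\Sigma$
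is a diffeomorphism.
\end{Lemma}

We call such a trivialization \textbf{smooth}.

\begin{proof}
By Lemma~\ref{model}(4) and the definition of a tube, $N$ is covered by
coordinate patches $U\times(\text{disk})$, with $U$ open in $\Delta$, on which
$\Phi$ is the projection and the disks are positively oriented. Combine their
product connections by a partition of unity. Since $\Phi$ is proper, parallel
transport is defined along every smooth path in $\Delta$. The corners cause no
difficulty, because in each patch the differential equation involves only the
disk variable. Fix $\alpha\in\Delta$, let $\Sigma$ be the fiber over $\alpha$,
and let $f$ be parallel transport along the line segments to $\alpha$.
\end{proof}

\begin{Lemma}[Isotopy extension] \label{isotopy}
Let $B$ be an open neighborhood of $S$ in $Z$ or in $L$. Let
$g_t \colon B\to\Delta\times\Sigma$, for $t\in[0,1]$, be a smooth family of
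fibered immersions, each injective on $S$. Then there is a fibered
diffeomorphism $\Psi$ of $\Delta\times\Sigma$, preserving the orientations of
the fibers, such that $\Psi\circ g_0=g_1$ near~$S$.
\end{Lemma}

\begin{proof}
We may assume that $S\neq\emptyset$. Let $C=[0,1]\times S$ and
$\Gamma(t,b)=(t,g_t(b))$. Locally, $\Gamma$ is either a section over an open
subset of $[0,1]\times\Delta$ or an open embedding. So for each $p\in C$ there
is a vector field $V_p$ on $[0,1]\times\Delta\times\Sigma$, tangent to $\Sigma$,
such that $V_p\circ\Gamma=\partial g_t/\partial t$ on an open neighborhood $U_p$
of $p$ in $[0,1]\times B$.

Let $W_p$ be the complement of $\Gamma(C\ssminus U_p)$. These sets are open
because $\Gamma|_C$ is proper, and they cover $[0,1]\times\Delta\times\Sigma$
because $\Gamma|_C$ is injective. Combine the $V_p$ into one vector field $V$ by
a partition of unity subordinate to $\{W_p\}$. A point of $C$ whose image lies
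in $W_p$ must lie in $U_p$. Hence $V\circ\Gamma=\partial g_t/\partial t$ near
$C$, and so on $[0,1]\times B_0$ for some neighborhood $B_0$ of $S$.

Since $\Sigma$ is compact, the time dependent vector field $V$ generates a
fibered isotopy $\Psi_t$ of $\Delta\times\Sigma$. By uniqueness of integral
curves, $\Psi_t\circ g_0=g_t$ on $B_0$. Take $\Psi=\Psi_1$.
\end{proof}

\section{Matching the tubes}
\label{sec:matching}

In this section we finally use the paintings.

\begin{Proposition} \label{matching}
Let $M$ and $M'$ be as in Proposition~\ref{tubes}, with tubes $(L,w)$ and
$(L',w')$ over $Z$. Let $f \colon N\to\Sigma$ and $f' \colon N'\to\Sigma'$ be
smooth trivializations. Suppose that $\xi\circ f|_S$ and $f'|_S$ are homotopic
through paintings, for some orientation preserving homeomorphism
$\xi \colon \Sigma\to\Sigma'$.

Then there is a fibered diffeomorphism $G \colon N\to N'$ that preserves the
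orientations of the fibers and equals $(w')\inv\circ A\circ w$ near $S$, where
$A \colon L\to L'$ is a smooth unitary isomorphism over a neighborhood of $S$.
\end{Proposition}

\begin{proof}
An isotopy of $\xi$ moves $\xi\circ f|_S$ through paintings, so we may assume
that $\xi$ is a diffeomorphism. Replacing $f$ by $\xi\circ f$, we may assume
that $\Sigma=\Sigma'$ and that $\xi$ is the identity. Identify both $N$ and $N'$
with $\Delta\times\Sigma$. Then $\tau=w\inv$ and $\tau'=(w')\inv$ are smooth
fibered open embeddings into $\Delta\times\Sigma$. After shrinking $Z$, both are
defined on the whole zero section.

\medskip\noindent\emph{Step 1: The zero sections.}
Let $f_t \colon S\to\Sigma$ be a homotopy through paintings from $f|_S$ to
$f'|_S$, stationary near $t=0$ and $t=1$. Since $\Phi|_S$ is locally injective,
the set of pairs $(p,q)$ with $p\neq q$ and $\Phi(p)=\Phi(q)$ is closed in
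$S\times S$. Since $\Phi|_S$ is proper, this set is proper over $\Delta$.
So, for a fixed metric on $\Sigma$, there is a continuous function
$\epsilon \colon \Delta\to\R_{>0}$ such that
\begin{equation} \label{separation}
 \operatorname{dist}\big(f_t(p),f_t(q)\big)>2\epsilon(\Phi(p))
\end{equation}
for all such pairs and all $t$.

Extend $f_t$ to $Z$ by $f\circ\tau$ for $t$ near $0$ and by $f'\circ\tau'$ for
$t$ near $1$. The surface $\Sigma$ is a retract of an open subset of a Euclidean
space. So by Tietze's theorem, after shrinking $Z$, this map extends
continuously to $[0,1]\times Z$. By Whitney's approximation theorem, there is a
smooth map within distance $\epsilon\circ\Phi$ of this extension that agrees
with it for $t=0$ and $t=1$. Pairing it with $\Phi$, we get a smooth family of
fibered immersions $Z\to\Delta\times\Sigma$ from $\tau|_Z$ to $\tau'|_Z$.
By \eqref{separation}, each of them is injective on $S$.
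Lemma~\ref{isotopy} gives a diffeomorphism $\Psi$ such that
$\Psi\circ\tau=\tau'$ on a neighborhood of $S$ in $Z$.

\medskip\noindent\emph{Step 2: The normal directions.}
Near $S$ in $L$, the map $\kappa=(\tau')\inv\circ\Psi\circ\tau$ is a fibered
open embedding into $L'$ that is the identity on the zero section. Since
$Z\to\Delta$ is a local homeomorphism, near $S$ the map $\kappa$ covers the
identity of $Z$. Shrink $Z$ and restrict $\kappa$ to a bundle of small disks.
The maps $\ell\mapsto\kappa(t\ell)/t$ deform $\kappa$ smoothly, as $t$ decreases
from $1$ to $0$, to its fiberwise derivative $D$ along the zero section.

The bundle isomorphism $D$ is real linear and preserves orientation. By polar
decomposition, $D=A\circ D_+$, where $D_+$ is positive symmetric and
$A \colon L\to L'$ is an orientation preserving isometry, that is, unitary.
Deform $D_+$ linearly to the identity. Joining the two deformations gives a
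smooth family $\kappa_t$ of fibered immersions from $\kappa$ to $A$, each equal
to the identity on~$S$.

Since $[0,1]$ is compact, the maps $\tau'\circ\kappa_t$ are all defined on one
neighborhood of $S$ in $L$. Lemma~\ref{isotopy} gives a diffeomorphism $\Psi'$
such that $\Psi'\circ\Psi\circ\tau=\tau'\circ A$ near $S$.
Take $G=\Psi'\circ\Psi$.
\end{proof}

\begin{thebibliography}{LMTW}

\bibitem[CSS]{CSS} I. Charton, S. Sabatini, and D. Sepe,
\emph{Compact monotone tall complexity one $T$-spaces}, arXiv:2307.04198.

\bibitem[De]{De} T. Delzant,
\emph{Hamiltoniens p\'eriodiques et images convexes de l'application moment},
Bull.\ Soc.\ Math.\ France \textbf{116} (1988), 315--339.

\bibitem[E]{E} D. B. A. Epstein,
\emph{Curves on $2$-manifolds and isotopies},
Acta Math.\ \textbf{115} (1966), 83--107.

\bibitem[FMZ]{FMZ} M. Farajzadeh Tehrani, M. McLean, and A. Zinger,
\emph{Normal crossings singularities for symplectic topology}, arXiv:1410.0609.

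\bibitem[GS]{GS} V. Guillemin and S. Sternberg,
\emph{A normal form for the moment map},
in: Differential geometric methods in mathematical physics
(S. Sternberg, ed.), Reidel, Dordrecht, 1984.

\bibitem[Ha]{Ha} A. Hatcher,
\emph{The Kirby torus trick for surfaces},
Enseign.\ Math.\ (2025), DOI 10.4171/LEM/1096; arXiv:1312.3518.

\bibitem[K]{K} Y. Karshon,
\emph{Periodic Hamiltonian flows on four dimensional manifolds},
Mem.\ Amer.\ Math.\ Soc.\ \textbf{141} (1999), no.~672.

\bibitem[KT1]{KT1} Y. Karshon and S. Tolman,
\emph{Centered complexity one Hamiltonian torus actions},
Trans.\ Amer.\ Math.\ Soc.\ \textbf{353} (2001), 4831--4861.

\bibitem[KT2]{KT2} Y. Karshon and S. Tolman,
\emph{Complete invariants for Hamiltonian torus actions with two dimensional
quotients}, J.\ Symplectic Geom.\ \textbf{2} (2003), 25--82;
arXiv:math/0202167.

\bibitem[KT3]{KT3} Y. Karshon and S. Tolman,
\emph{Classification of Hamiltonian torus actions with two-dimensional
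quotients}, Geom.\ Topol.\ \textbf{18} (2014), 669--716.

\bibitem[LMTW]{LMTW} E. Lerman, E. Meinrenken, S. Tolman, and C. Woodward,
\emph{Nonabelian convexity by symplectic cuts},
Topology \textbf{37} (1998), 245--259.

\bibitem[Li]{Li} Y. Liu,
\emph{Tall complexity one spaces with $k$-colorable skeleton},
arXiv:2607.00441.

\bibitem[Ma]{Ma} C.-M. Marle,
\emph{Mod\`ele d'action hamiltonienne d'un groupe de Lie sur une vari\'et\'e
symplectique}, Rend.\ Sem.\ Mat.\ Univ.\ Politec.\ Torino \textbf{43} (1985),
227--251.

\bibitem[Mo]{Mo} J. Moser,
\emph{On the volume elements on a manifold},
Trans.\ Amer.\ Math.\ Soc.\ \textbf{120} (1965), 286--294.

\bibitem[Sch]{Sch} G. W. Schwarz,
\emph{Smooth functions invariant under the action of a compact Lie group},
Topology \textbf{14} (1975), 63--68.

\bibitem[W]{W} A. Weinstein,
\emph{Symplectic manifolds and their Lagrangian submanifolds},
Adv.\ Math.\ \textbf{6} (1971), 329--346.

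\end{thebibliography}

\end{document}
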